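\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\sym}{{\operatorname{Sym}}}
\newcommand{\diag}{{\operatorname{diag}}}
\newcommand{\crit}{{\operatorname{crit}}}
\newcommand{\K}{{\mathbf K}^\crit}
\newcommand{\kk}{{\mathbf k}^\crit}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\renewcommand{\phi}{\varphi}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[The density of vacua by one change of variables]
{The density of supersymmetric vacua\\ by one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas, Shiffman and Zelditch found an integral formula for the
expected density of critical points of a Gaussian random holomorphic
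section of a Hermitian line bundle. We prove it, in its full
generality, by one explicit substitution in the integral that defines
the expectation. The new variables are the position of a critical
point, the Hessian and value of the section there, and an orthogonal
remainder. The proof uses only linear algebra and multivariable
calculus. It needs no Kac--Rice theorem, approximate delta function,
coarea formula or conditional Gaussian measure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the effective theories derived from string/M theory, a
supersymmetric vacuum is a point where the covariant derivative of a
holomorphic section, the superpotential, vanishes. To count vacua,
Douglas, Shiffman and Zelditch \cite{DSZ1} took the section to be
random and computed the expected density of its critical points. Their
formula is the starting point of the exact and asymptotic counts in
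\cite{DSZ1,DSZ2}. The aim of this article is to give it a short and
elementary proof.

The data of the problem are the following:
\begin{itemize}
\item A holomorphic line bundle $L$ over a complex manifold $M$ of
dimension $m$, with a smooth Hermitian metric $h$ and Chern connection
$\nabla$. We do not assume that $M$ is compact, and we put no condition
on the curvature.
\item A subspace $\scal\subset H^0(M,L)$ of finite dimension $d$. It
has the {\it $2$-jet spanning property\/} if, at each point of $M$,
every holomorphic $2$-jet is the jet of some $s\in\scal$.
\item An inner product on $\scal$, with orthonormal basis
$s_1,\dots,s_d$. Writing $s_c=\sum c_ks_k$ for $c\in\C^d$, we obtain the
Gaussian measure $d\gamma=\pi^{-d}e^{-|c|^2}dc$.
\end{itemize}
The {\it expected distribution of critical points\/} is the measure
$\K$ on $M$ given, for Borel functions $\phi\ge0$, by
\begin{equation}\label{def}
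(\K,\phi)=\frac1{\pi^d}\int_{\C^d}
\Big[\sum_{z:\,\nabla s_c(z)=0}\phi(z)\Big]\,e^{-|c|^2}\,dc\;.
\end{equation}

To state the formula, we take arbitrary holomorphic coordinates
$z_1,\dots,z_m$ and an arbitrary holomorphic frame $e_L$ on an open set
$U\subset M$, and we put
$$K=-\log|e_L|_h^2\;,\qquad
\nabla_{z_j}=\frac{\pa}{\pa z_j}-\frac{\pa K}{\pa z_j}\;,\qquad
\Theta=\Big(\frac{\pa^2K}{\pa z_j\pa\bar z_q}\Big)\;.$$
Thus $\Theta$ is the curvature matrix. A pair $y=(H,x)$, consisting of
a complex symmetric matrix $H\in\sym(m,\C)$ and a number $x\in\C$, is
identified with the vector
$$\big((H_{jq})_{j\le q},\,x\big)\in\C^n\;,\qquad
n=\tfrac12m(m+1)+1\;,\qquad m+n=\tbinom{m+2}2\;.$$
Inner products and Lebesgue measures are always the standard ones of
the coordinate spaces.

\begin{maintheo}[{\cite[Theorem~1]{DSZ1}}]\label{main}
Suppose that $\scal$ has the $2$-jet spanning property. Then the
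Hermitian matrices $A(z)$ and $\La(z)$ of \eqref{A}--\eqref{La} below
are positive definite, and on $U$ we have $\K=\kk\,dz$, with the
continuous density
\begin{multline}\label{formula}
\kk(z)=\frac1{\pi^{\binom{m+2}2}\det A(z)\det\La(z)}\\
\times\int_{\sym(m,\C)\times\C}
\left|\det\begin{pmatrix}H&x\,\Theta(z)\\
\bar x\,\bar\Theta(z)&\bar H\end{pmatrix}\right|
e^{-\langle\La(z)^{-1}(H,x),\,(H,x)\rangle}\,dH\,dx\;.
\end{multline}
\end{maintheo}

The two matrices depend only on $z$, the connection and the covariance
kernel. Write $s_k=f_ke_L$, so that the kernel in our frame is
$F(z,w)=\sum_kf_k(z)\overline{f_k(w)}$, and let
$\nabla_{\bar w_j}=\pa/\pa\bar w_j-\pa K(w)/\pa\bar w_j$. Then, with
all entries evaluated at $w=z$,
\begin{align}
A&=\big(\nabla_{z_j}\nabla_{\bar w_{j'}}F\big)\;,\label{A}\\
B&=\Big[\big(\nabla_{z_j}\nabla_{\bar w_{q'}}\nabla_{\bar w_{j'}}F\big)
\quad\big(\nabla_{z_j}F\big)\Big]\;,\label{B}\\
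C&=\begin{bmatrix}
\big(\nabla_{z_q}\nabla_{z_j}\nabla_{\bar w_{q'}}\nabla_{\bar w_{j'}}F\big)
&\big(\nabla_{z_q}\nabla_{z_j}F\big)\\[4pt]
\big(\nabla_{\bar w_{q'}}\nabla_{\bar w_{j'}}F\big)&F
\end{bmatrix}\;,\label{C}\\
\La&=C-B^*A^{-1}B\;.\label{La}
\end{align}
Unprimed indices label rows and primed indices label columns, with
$j\le q$ and $j'\le q'$. These are the matrices of \cite[\S5.1]{DSZ1}.
If the frame is adapted at $z_0$, so that the pure holomorphic
derivatives of $K$ of order $\le2$ vanish there, then the covariant
derivatives at $z_0$ reduce to partial derivatives. This gives the
expressions in the introduction of \cite{DSZ1}.

Theorem \ref{main} is a formula of Kac--Rice type, and there are two
established ways to prove such formulas. The first is followed in
\cite{DSZ1}, after \cite{BSZ}. One averages the number of solutions of
$\nabla s=t$ over levels $t$ near $0$, and then lets the average
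concentrate at $0$. The averaging alone gives the answer only for
almost every level. Reaching the particular level $0$ is the main work
in the general theorems \cite{AW,St,AAL}. One must then compute the
Gaussian law of the Hessian conditioned on $\nabla s(z)=0$.

The second way is the shortest that we know of in the literature, and
the closest to ours. It goes back to Chern--Lashof \cite{CL} and
Shub--Smale \cite{SS}, and is worked out for critical points by
Nicolaescu \cite[\S1]{Ni} and for zeros of sections by Letendre
\cite[Appendix~C]{Le}. One gives the incidence manifold
$$\ical=\{(z,s)\in M\times\scal:\nabla s(z)=0\}$$
a Riemannian metric, applies the area or coarea formula to each of its
two projections, and computes the ratio of their Jacobians. The result
is an integral over the sections that are critical at $z$. To arrive at
\eqref{formula}, one still has to push this integral forward by the
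Hessian map and identify the covariance of the image measure. The
incidence manifold is also used for flux vacua in \cite{DSZ3}.

We keep the idea of integrating over $\ical$. Our contribution is a
chart on $\ical$ that makes the other steps unnecessary. We complete the
matrix of the $2$-jet map at $z$ to a square matrix $G(z)$, with
orthogonal blocks of rows, and substitute
$$c=G(z)^{-1}(0,y,u)$$
in \eqref{def}. The Jacobian is the determinant in \eqref{formula}
divided by $\det A\det\La$, while
$|c|^2=\langle\La^{-1}y,y\rangle+|u|^2$. So every factor of
\eqref{formula} appears at once. For quadratic polynomials in one
variable $t$ and the flat connection, the substitution is just
completing the square: $c_0+c_1t+c_2t^2=x+\frac12H(t-z)^2$.

The ingredients of this chart have precedents. Denef and Douglas
\cite{DD} use the covariant derivatives of a superpotential at a fixed
point as integration variables. Feliu and Sadeghimanesh \cite{FS} avoid
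conditioning in a Kac--Rice formula for polynomial systems by solving
the equations for some of the coefficients. The row operation \eqref{W}
below is the linear algebra behind Gaussian regression.

In \S\ref{s-hess} we compute the derivative of $\nabla s$ at a critical
point. In \S\ref{s-change} we derive the one integration formula that
we need from the usual change of variables for diffeomorphisms. The
theorem is proved in \S\ref{s-proof}. No result from the works cited
above is used.

\section{Critical points and their Hessians}\label{s-hess}

For a holomorphic section $s=fe_L$ over $U$, we set
$$v_j=\nabla_{z_j}f\;,\qquad H_{jq}=\nabla_{z_q}\nabla_{z_j}f\;,
\qquad x=f\;.$$
Then $\nabla s=\sum v_j\,dz_j\otimes e_L$, so the critical points of $s$
are the zeros of the smooth map $v:U\to\C^m$. The matrix $H$ is
symmetric because the operators
$\nabla_{z_j}=e^K\circ\frac\pa{\pa z_j}\circ e^{-K}$ commute. We
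abbreviate the determinant in \eqref{formula} as
$$P(z,y)=\det\begin{pmatrix}H&x\,\Theta(z)\\
\bar x\,\bar\Theta(z)&\bar H\end{pmatrix}\;,\qquad y=(H,x)\;.$$
We write $D$ for the real derivative of a map and $\det_\R$ for the
determinant of a real-linear map.

\begin{lem}\label{hess}
If $v(z)=0$, then $\det_\R Dv(z)=P(z,y)$, where $y=(H(z),x(z))$.
\end{lem}

\begin{proof}
Since $v(z)=0$, we have $\pa v_j/\pa z_q=H_{jq}$ at $z$. Since $f$ is
holomorphic, $\pa v_j/\pa\bar z_q=-x\,\Theta_{jq}$. Hence the
complexification of $Dv(z)$, which is the Jacobian matrix of
$(v,\bar v)$ with respect to $(z,\bar z)$, equals
$$\begin{pmatrix}H&-x\,\Theta\\-\bar x\,\bar\Theta&\bar H\end{pmatrix}.$$
Conjugating by $\diag(I,-I)$ removes the two signs.
\end{proof}

\section{A change of variables formula}\label{s-change}

Our substitution is not one-to-one, since a section may have many
critical points. We therefore need the following standard and easy case
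of the area formula.

\begin{lem}\label{change}
Let $\Omega\subset\R^N$ be open, and let $\Phi:\Omega\to\R^N$ be a
$\mathcal C^1$ map with $\det D\Phi\ne0$ almost everywhere. Then for
every Borel function $g\ge0$ on $\Omega$, the sum below is a Lebesgue
measurable function of $c$, and
$$\int_{\R^N}\Big[\sum_{p\in\Phi^{-1}(c)}g(p)\Big]\,dc
=\int_\Omega g(p)\,|\det D\Phi(p)|\,dp\;.$$
\end{lem}

\begin{proof}
Let $Z=\{\det D\Phi=0\}$. By the inverse function theorem,
$\Omega\setminus Z$ is a countable disjoint union of Borel sets $E_i$,
each contained in an open set on which $\Phi$ is a diffeomorphism onto
its image. For $g\mathbf 1_{E_i}$ the assertion is the usual change of
variables theorem. For $g\mathbf 1_Z$ both integrands vanish almost
everywhere: $Z$ is a null set, and so is $\Phi(Z)$ because $\Phi$ is
locally Lipschitz. Adding these identities gives the lemma.
\end{proof}

\section{The critical point density: Proof of Theorem \ref{main}}
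\label{s-proof}

\subsection{Jet matrix and covariance kernel}

The vectors $v$ and $y=(H,x)$ of the section $s_c$ at $z$ are linear in
$c$. We write
$$v=V(z)\,c\;,\qquad y=Y(z)\,c\;,$$
where $V$ and $Y$ are smooth $m\times d$ and $n\times d$ matrices.
Inserting $F=\sum f_k(z)\overline{f_k(w)}$ in \eqref{A}--\eqref{C} gives
$$A=VV^*\;,\qquad B=VY^*\;,\qquad C=YY^*\;.$$
At each point, $(x,v,H)$ is obtained from $(f,\pa f,\pa^2f)$ by a
triangular linear map with $1$'s on the diagonal. So the $2$-jet
spanning property says that the $m+n$ rows of $V$ and $Y$ are linearly
independent. In particular, $A$ is positive definite. Now put
\begin{equation}\label{W}
W=Y-B^*A^{-1}V\;.
\end{equation}
Then $WV^*=0$ and $WW^*=WY^*=\La$. The rows of $W$ are independent, so
$\La$ is positive definite too. Since $P$ is a polynomial in
$(y,\bar y)$ with continuous coefficients, dominated convergence shows
that the right side of \eqref{formula} is finite and continuous in $z$.

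By countable additivity, it suffices to prove that $\K=\kk\,dz$ near
each point $z_0\in U$, so we may shrink $U$. To the rows of $V$ and $W$
we append $r=d-m-n$ constant rows so as to obtain a basis at $z_0$, and
hence at all nearby points. We apply the Gram--Schmidt process to this
basis and let $R(z)$ consist of the last $r$ rows of the result. (If
$r=0$, then $R$ and the variable $u$ below are absent.) We now have a
smooth $d\times d$ matrix
\begin{equation}\label{G}
G=\begin{pmatrix}V\\W\\R\end{pmatrix}\qquad\text{with}\qquad
GG^*=\begin{pmatrix}A&0&0\\0&\La&0\\0&0&I\end{pmatrix}.
\end{equation}

\subsection{The substitution}

We define a smooth map between spaces of real dimension $2d$ by
$$\Phi:U\times\C^n\times\C^r\to\C^d\;,\qquad
\Phi(z,y,u)=G(z)^{-1}(0,y,u)\;.$$

\begin{lem}\label{sub} The map $\Phi$ has the following properties:
\begin{itemize}
\item[(i)] For each $c\in\C^d$, the projection $(z,y,u)\mapsto z$ is a
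bijection from $\Phi^{-1}(c)$ onto the set of critical points of $s_c$
in $U$. On $\Phi^{-1}(c)$ we have $y=Y(z)c$.
\item[(ii)] $|\Phi(z,y,u)|^2=\langle\La(z)^{-1}y,y\rangle+|u|^2$.
\item[(iii)] $\det_\R D\Phi(z,y,u)=P(z,y)\big/\big(\det A(z)\det\La(z)\big)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The equation $\Phi(z,y,u)=c$ means that
$$V(z)c=0\;,\qquad y=W(z)c\;,\qquad u=R(z)c\;.$$
The first condition says that $z$ is a critical point of $s_c$, and the
other two determine $y$ and $u$. When $Vc=0$, \eqref{W} gives $Wc=Yc$.

(ii) This follows from \eqref{G} and the identity
$|G^{-1}\xi|^2=\langle(GG^*)^{-1}\xi,\xi\rangle$.

(iii) Fix $(z,y,u)$ and let $c=\Phi(z,y,u)$. Differentiating the
identity $G\Phi=(0,y,u)$ in a direction $(\dot z,\dot y,\dot u)$, we get
$$G\;D\Phi(\dot z,\dot y,\dot u)
=\big(-\dot Vc,\ \ \dot y-\dot Wc,\ \ \dot u-\dot Rc\big)\;,$$
where $\dot V,\dot W,\dot R$ are the derivatives of $V,W,R$ in the
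direction $\dot z$. They do not involve $\dot y$ or $\dot u$. Hence the
real-linear map $G\,D\Phi$ is block triangular. Its diagonal blocks are
$-Dv(z)$, $I$ and $I$, where $v=V(\cdot)\,c$ is the gradient of the
fixed section $s_c$. The sign does not matter in real dimension $2m$, so
(i) and Lemma \ref{hess} give $\det_\R(G\,D\Phi)=P(z,y)$. Finally,
$\det_\R G=|\det G|^2=\det A\det\La$ by \eqref{G}.
\end{proof}

\subsection{Completion of the proof}

For each $z$, the polynomial $P(z,\cdot)$ takes the value $1$ at
$(H,x)=(I,0)$, so its zero set is null. By Lemma \ref{sub}(iii) and
Fubini's theorem, $\det_\R D\Phi\ne0$ almost everywhere. Let $\phi\ge0$
be a Borel function vanishing outside $U$, and apply Lemma \ref{change}
to
$$g(z,y,u)=\pi^{-d}\,\phi(z)\,e^{-|\Phi(z,y,u)|^2}\;.$$
By Lemma \ref{sub}(i), the left side is exactly \eqref{def}. Evaluating
the right side by (ii) and (iii), we obtain
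$$(\K,\phi)=\frac1{\pi^d}\int_U\int_{\C^n}\int_{\C^r}\phi(z)\,
\frac{|P(z,y)|}{\det A(z)\det\La(z)}\;
e^{-\langle\La(z)^{-1}y,y\rangle-|u|^2}\,du\,dy\,dz\;.$$
The $u$ integral contributes $\pi^r$, and $d-r=\binom{m+2}2$. This is
\eqref{formula}. \qed

\begin{rem}
The proof gives two further facts. First, by Lemmas \ref{hess} and
\ref{sub}, the sections with a degenerate critical point in $U$ form the
null set $\Phi(\{P=0\})$. So the critical points are almost surely
nondegenerate, and hence isolated; we did not need to know this in
advance. Second, since $y=Y(z)c$ on $\Phi^{-1}(c)$, we may replace
$\phi(z)$ in $g$ by $\phi(z)\psi(z,y)$, for any Borel function
$\psi\ge0$. Counting each critical point with the weight $\psi(z,H,x)$
therefore inserts the factor $\psi$ in the integral \eqref{formula}. The
counts by topological index and by Morse index in \cite{DSZ1} correspond
to indicator functions $\psi$.
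\end{rem}

\begin{rem}
In \cite{DSZ1}, the space $\sym(m,\C)$ carries the inner product
$\operatorname{Tr}H_1H_2^*$. Orthonormal coordinates for it are obtained
by multiplying the entries $H_{jq}$, $j<q$, by $\sqrt2$, and $B$ and $C$
must then be rescaled accordingly, as is made explicit in
\cite[\S2]{DSZ2}. This does not change \eqref{formula}. Indeed, a linear
change of coordinates $y\mapsto Ty$ replaces $\La$ by $T\La T^*$, and so
preserves the measure
$(\det\La)^{-1}e^{-\langle\La^{-1}y,y\rangle}\,dy$.
\end{rem}

\begin{thebibliography}{DSZ3}

\bibitem[AAL]{AAL} D. Armentano, J.-M. Aza\"is and J. R. Le\'on, On a
general Kac--Rice formula for the measure of a level set,
arXiv:2304.07424.

\bibitem[AW]{AW} J.-M. Aza\"is and M. Wschebor, {\it Level Sets and
Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem[BSZ]{BSZ} P. Bleher, B. Shiffman and S. Zelditch, Universality
and scaling of zeros on symplectic manifolds, in {\it Random Matrix
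Models and Their Applications}, MSRI Publ.\ 40, Cambridge Univ.\ Press,
2001, 31--69.

\bibitem[CL]{CL} S.-S. Chern and R. K. Lashof, On the total curvature of
immersed manifolds, {\it Amer.\ J. Math.} 79 (1957), 306--318.

\bibitem[DD]{DD} F. Denef and M. R. Douglas, Distributions of flux
vacua, {\it J. High Energy Phys.} 05 (2004), 072.

\bibitem[DSZ1]{DSZ1} M. R. Douglas, B. Shiffman and S. Zelditch,
Critical points and supersymmetric vacua I, {\it Comm.\ Math.\ Phys.}
252 (2004), 325--358; arXiv:math/0402326.

\bibitem[DSZ2]{DSZ2} M. R. Douglas, B. Shiffman and S. Zelditch,
Critical points and supersymmetric vacua, II: Asymptotics and extremal
metrics, {\it J. Differential Geom.} 72 (2006), 381--427;
arXiv:math/0406089.

\bibitem[DSZ3]{DSZ3} M. R. Douglas, B. Shiffman and S. Zelditch,
Critical points and supersymmetric vacua, III: String/M models,
{\it Comm.\ Math.\ Phys.} 265 (2006), 617--671; arXiv:math-ph/0506015.

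\bibitem[FS]{FS} E. Feliu and A. Sadeghimanesh, Kac--Rice formulas and
the number of solutions of parametrized systems of polynomial equations,
{\it Math.\ Comp.} 91 (2022), 2739--2769.

\bibitem[Le]{Le} T. Letendre, Expected volume and Euler characteristic
of random submanifolds, {\it J. Funct.\ Anal.} 270 (2016), 3047--3110;
arXiv:1408.2107.

\bibitem[Ni]{Ni} L. I. Nicolaescu, Critical sets of random smooth
functions on products of spheres, arXiv:1008.5085.

\bibitem[SS]{SS} M. Shub and S. Smale, Complexity of Bezout's theorem
II: Volumes and probabilities, in {\it Computational Algebraic Geometry
(Nice, 1992)}, Progr.\ Math.\ 109, Birkh\"auser, 1993, 267--285.

\bibitem[St]{St} M. Stecconi, Kac--Rice formula for transverse
intersections, arXiv:2103.10853.

\end{thebibliography}

\end{document}
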